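\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the sharp maximal moment inequalities\\
for martingales and non-negative submartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge2$ and $\alpha\in[0,1]$. Os\k{e}kowski proved that if $g$ is
$\alpha$-strongly subordinate to a non-negative submartingale $f$, then
\[
\Bigl\|\sup_{n\ge0}|g_n|\Bigr\|_p\le(\alpha+1)p\,\|f\|_p ,
\]
and that the constant cannot be lowered even if $f$ is replaced by its maximal
function. He also showed that for differentially subordinate martingales the
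corresponding constant is $p$. We give a short, self-contained proof of both
results. The original special function, defined through a nonlinear differential
equation, is replaced by a combination of powers, and sharpness is read off from
explicit examples.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of the maximal inequalities of Os\k{e}kowski
\cite{O}. We first fix the terminology. All processes are real valued, integrable
and adapted to a filtration $(\F_n)_{n\ge0}$. For such a process $f$, put
$\dd f_0=f_0$ and $\dd f_n=f_n-f_{n-1}$ for $n\ge1$, and write
\[
f_n^*=\max_{0\le k\le n}|f_k|,\qquad f^*=\sup_n f_n^*,\qquad
\|f\|_p=\sup_n\|f_n\|_p .
\]
A process $g$ is \emph{differentially subordinate} to $f$ if
$|\dd g_n|\le|\dd f_n|$ almost surely for every $n\ge0$. It is a
\emph{$\pm1$ transform} of $f$ if $\dd g_n=\varepsilon_n\,\dd f_n$ for
deterministic signs $\varepsilon_n$. It is \emph{$\alpha$-strongly subordinate}
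to $f$ if it is differentially subordinate to $f$ and, almost surely,
\[
|\E(\dd g_{n+1}|\F_n)|\le\alpha\,|\E(\dd f_{n+1}|\F_n)|,\qquad n\ge0 .
\]
These notions come from Burkholder \cite{B84,B94} and Choi \cite{C}. Accounts of
the subject and its applications can be found in \cite{Ba,Obook}.

Two classical sharp estimates form the background; we quote them for $p\ge2$.
Burkholder \cite{B84} showed that $\|g\|_p\le(p-1)\|f\|_p$ when $f$, $g$ are
martingales and $g$ is differentially subordinate to $f$. Choi \cite{C} showed that
$\|g\|_p\le((\alpha+1)p-1)\|f\|_p$ when $f$ is a non-negative submartingale and $g$
is $\alpha$-strongly subordinate to $f$, $\alpha\in[0,1]$. The maximal versions,
which we shall prove, read as follows.

\begin{theorem}[Os\k{e}kowski]\label{mart}
Let $p\ge2$. Every martingale $g$ which is differentially subordinate to a
martingale $f$ satisfies
\begin{equation}\label{inmart}
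\|g^*\|_p\le p\,\|f\|_p .
\end{equation}
No smaller constant works, even if $\|f\|_p$ is replaced by $\|f^*\|_p$ and $g$ is
required to be a $\pm1$ transform of $f$.
\end{theorem}

\begin{theorem}[Os\k{e}kowski]\label{main}
Let $p\ge2$ and $\alpha\in[0,1]$. Every process $g$ which is $\alpha$-strongly
subordinate to a non-negative submartingale $f$ satisfies
\begin{equation}\label{inmain}
\|g^*\|_p\le(\alpha+1)p\,\|f\|_p .
\end{equation}
No smaller constant works, even if $\|f\|_p$ is replaced by $\|f^*\|_p$.
\end{theorem}

As usual, the filtration may vary in the statements about sharpness.

It is observed in \cite{O} that \eqref{inmart} follows by composing Burkholder's
estimate with Doob's. This route is not available for \eqref{inmain}: the process
$|g|$ need not be a submartingale, and for $\alpha>0$ the product of Choi's and
Doob's constants exceeds $(\alpha+1)p$. The proof in \cite{O}, the only one we know
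of, uses Burkholder's method for maximal inequalities \cite{B97}. Its special
function is glued from three pieces. One of them is defined implicitly through a
solution of a nonlinear differential equation, and the concavity of the function
depends on a qualitative study of that solution.

We keep the method and change the function. The building blocks are known:
\begin{equation}\label{blocks}
(|x|+|y|)^{p-1}\bigl(|y|-(p-1)|x|\bigr)\qquad\text{and}\qquad
z^{p-1}\bigl((p-1)z-p|y|\bigr).
\end{equation}
The first is Burkholder's function \cite{B88}, which was adapted to submartingales
in \cite{B94,C}. The second gives Doob's inequality; see \cite{B91} and, for the
pathwise form, \cite{A}. The new point is that a sum of two such terms, with
suitable coefficients in the first, still works in the presence of drift, once it is
made constant in $(x,y)$ on the set $x+|y|\le p^{-1/(p-1)}z$. No differential
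equation is needed, and neither are the inequalities of Burkholder, Choi and Doob.

Section~\ref{sec2} introduces the function and verifies its properties.
Section~\ref{sec3} deduces \eqref{inmain} and \eqref{inmart}, and
Section~\ref{sec4} shows that the constants are optimal.

\section{The special function}\label{sec2}

Fix $p\ge2$ and $\alpha\in[0,1]$, and put
\[
c=(\alpha+1)p,\qquad \theta=p^{-1/(p-1)}<1 .
\]
We shall use the bound $p+\alpha\le c$ and Young's inequality in the form
\[
D(a,b):=a^p-pab^{p-1}+(p-1)b^p\ge0,\qquad a,b\ge0 .
\]
For $x,s,z\ge0$, let
\[
\Phi(x,s,z)=(p+\alpha)s^p-csz^{p-1}+(\alpha+1)(p-1)z^p-cx\,(ps^{p-1}-z^{p-1}).
\]
The special function is defined for $x,z\ge0$ and $y\in\R$ by
\[
U(x,y,z)=\Phi(x,s,z),\qquad\text{where } s=\max\{x+y,\;x-y,\;\theta z\}.
\]
On the set $x+|y|\le\theta z$ it depends on $z$ alone. For $x+|y|\ge\theta z$ we
have $s=x+|y|$ and
\begin{equation}\label{outer}
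U(x,y,z)=s^{p-1}\bigl[(p+\alpha)s-cpx\bigr]
+(\alpha+1)z^{p-1}\bigl[(p-1)z-p|y|\bigr],
\end{equation}
which should be compared with \eqref{blocks}. The function $\Phi$ is of class $C^1$,
with
\begin{align*}
\Phi_x&=-c\,(ps^{p-1}-z^{p-1}),\\
\Phi_s&=p(p+\alpha)s^{p-1}-cz^{p-1}-cp(p-1)xs^{p-2}.
\end{align*}
Thus $\theta z$ is the value of $s$ at which $\Phi_x$ changes sign. In place of
$U_x$ and $U_y$, which do not exist everywhere, we use the functions $A$, $B$ of
$(x,y,z)$ given by
\[
(A,B)=\begin{cases}
(\Phi_x+\Phi_s,\ \Phi_s\sgn y)&\text{if } x+|y|>\theta z,\\
(0,0)&\text{if } x+|y|\le\theta z.
\end{cases}
\]
Here $\sgn0=1$, and the derivatives are evaluated at $(x,s,z)$.

We begin with the majorization.

\begin{lemma}\label{maj}
We have $U(x,y,z)\ge\frac{p-1}{p}\,(z^p-c^px^p)$.
\end{lemma}

\begin{proof}
Fix $z$ and put $t=cx$. The difference of the two sides is
$\alpha D(s,z)+F(s,t)$, where
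\[
F(s,t)=ps^{p-1}(s-t)+z^{p-1}\bigl[(p-1)z-ps+t\bigr]-\tfrac{p-1}{p}(z^p-t^p).
\]
We show that $F\ge0$ on $[0,\infty)^2$. Differentiation gives
\[
F_s+pF_t=p(p-1)\,t\,(t^{p-2}-s^{p-2}).
\]
Hence $F$ does not increase when $(s,t)$ moves towards the diagonal along a line of
direction $(1,p)$. This motion reaches either the diagonal or the axis $s=0$, and
there
\[
F(s,s)=\tfrac{p-1}{p}D(s,z)\ge0,\qquad
F(0,t)=\tfrac{(p-1)^2}{p}z^p+tz^{p-1}+\tfrac{p-1}{p}t^p\ge0 .\qedhere
\]
\end{proof}

The next lemma handles the growth of the maximum and the starting point.

\begin{lemma}\label{max}
\textup{(i)} We have $U(x,y,|y|\vee z)\le U(x,y,z)$.

\textup{(ii)} If $|y|\le x$, then $U(x,y,|y|)\le0$.
\end{lemma}

\begin{proof}
(i) We may assume that $|y|>z$. Then \eqref{outer} applies to both sides, and
$U(x,y,z)-U(x,y,|y|)=(\alpha+1)D(|y|,z)\ge0$.

(ii) The second term of \eqref{outer} equals $-(\alpha+1)|y|^p$. The first is
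non-positive because $p+\alpha\le c$ and $s\le2x\le px$.
\end{proof}

Now we turn to the concavity.

\begin{lemma}\label{conc}
Suppose that $x,\,x+h,\,z\ge0$ and $|k|\le|h|$. Then $\varphi(t)=U(x+th,y+tk,z)$ is
concave on $[0,1]$ and $\varphi'(0+)\le A(x,y,z)h+B(x,y,z)k$. Consequently,
\begin{equation}\label{tangent}
U(x+h,y+k,z)\le U(x,y,z)+A(x,y,z)h+B(x,y,z)k .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h\ne0$. Write $\varphi(t)=\Phi(x+th,s(t),z)$. The function
$s(t)$ is positive on $(0,1)$ and is the maximum of three affine functions with
slopes $h+k$, $h-k$ and $0$. Each slope has the form $\sigma h$ with
$\sigma\in[0,2]$. We have $\Phi_{xx}=0$ and
\[
\Phi_{ss}\le p(p-1)(p+\alpha)s^{p-2}\le cp(p-1)s^{p-2}=-\Phi_{xs}.
\]
So on each interval where $s(t)$ is affine,
\[
\varphi''=h^2(2\sigma\Phi_{xs}+\sigma^2\Phi_{ss})
\le h^2\sigma(2-\sigma)\Phi_{xs}\le0 .
\]

Call a point $(x,y,z)$ a \emph{tie} if at least two of the numbers $x+y$, $x-y$,
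$\theta z$ equal their maximum $s$. At a tie, $s=\theta z$ or $s=x$, and in either
case
\begin{equation}\label{tie}
\Phi_s\le c\,\bigl[ps^{p-1}-z^{p-1}-p(p-1)xs^{p-2}\bigr]\le0 .
\end{equation}
The derivative $s'$ jumps only at ties, and only upwards. By \eqref{tie}, the jumps
of $\varphi'=\Phi_xh+\Phi_ss'$ are therefore non-positive, and $\varphi$ is concave.

Finally, let $\ell=h+k\sgn y$ if $x+|y|>\theta z$, and $\ell=0$ otherwise. This is
the slope of one of the affine functions attaining the maximum at $t=0$. Thus
$s'(0+)\ge\ell$, with equality unless $(x,y,z)$ is a tie. By \eqref{tie} again,
$\varphi'(0+)\le\Phi_xh+\Phi_s\ell$. The right-hand side equals $Ah+Bk$, since
$\Phi_x=0$ when $s=\theta z$.
\end{proof}

The last lemma controls the drift.

\begin{lemma}\label{drift}
If $|y|\le z$, then $A(x,y,z)+\alpha|B(x,y,z)|\le0$.
\end{lemma}

\begin{proof}
We may assume that $s=x+|y|>\theta z$. Then $A+\alpha|B|$ is one of the numbers
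$\Phi_x+(1\pm\alpha)\Phi_s$, and both lie between $\Phi_x$ and
\begin{equation}\label{id}
\Phi_x+(1+\alpha)\Phi_s=\alpha c\,(s^{p-1}-z^{p-1})-c^2(p-1)xs^{p-2}.
\end{equation}
We have $\Phi_x\le0$ because $s>\theta z$. The expression \eqref{id} is also
non-positive, since $\alpha\le c$ and, by convexity and $|y|\le z$,
\[
s^{p-1}-z^{p-1}\le(p-1)s^{p-2}(s-z)\le(p-1)s^{p-2}x .\qedhere
\]
\end{proof}

\section{The proofs of \eqref{inmain} and \eqref{inmart}}\label{sec3}

\begin{proof}[Proof of \eqref{inmain}]
We may assume that $\|f\|_p<\infty$. Then $g_n^*\le\sum_{k\le n}|\dd f_k|$ belongs
to $L^p$. Let $U_n$, $A_n$, $B_n$ be the values of $U$, $A$, $B$ at
$(f_n,g_n,g_n^*)$. For some $K=K(p,\alpha)$ we have $|U|\le K(x+|y|+z)^p$ and
$|A|+|B|\le K(x+|y|+z)^{p-1}$, so all the variables below are integrable. By
Lemma~\ref{max}(i) and \eqref{tangent},
\[
U_{n+1}\le U(f_{n+1},g_{n+1},g_n^*)\le U_n+A_n\,\dd f_{n+1}+B_n\,\dd g_{n+1}.
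\]
Since $\E(\dd f_{n+1}|\F_n)\ge0$, the subordination and Lemma~\ref{drift} give
\[
\E(A_n\,\dd f_{n+1}+B_n\,\dd g_{n+1}|\F_n)
\le(A_n+\alpha|B_n|)\,\E(\dd f_{n+1}|\F_n)\le0 .
\]
Thus $\E U_n$ is non-increasing. As $|g_0|\le f_0$, Lemmas~\ref{maj} and
\ref{max}(ii) yield
\[
\tfrac{p-1}{p}\,\E\bigl[(g_n^*)^p-c^pf_n^p\bigr]\le\E U_n\le\E U_0\le0 .
\]
Hence $\|g_n^*\|_p\le c\|f\|_p$, and we let $n\to\infty$.
\end{proof}

The same function also gives the martingale inequality.

\begin{proof}[Proof of \eqref{inmart}]
Take $\alpha=0$, so that $c=p$. By \eqref{id}, $A(0,y,z)=0$. Extend $U$ and $B$ to
even functions of $x\in\R$, and $A$ to an odd one. We claim that \eqref{tangent}
holds for all real $x$, $h$ and $|k|\le|h|$. If $x(x+h)\ge0$, this is
Lemma~\ref{conc} or its mirror image. Otherwise $x+t_0h=0$ for some $t_0\in(0,1)$,
and $\varphi$ is concave on $[0,t_0]$ and on $[t_0,1]$. The case just treated,
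applied at the crossing point, gives
\[
\varphi(t)\le\varphi(t_0)+(t-t_0)B(0,y+t_0k,z)k,\qquad t\in[0,1].
\]
So $\varphi'(t_0+)\le\varphi'(t_0-)$ and $\varphi$ is concave on $[0,1]$. The bound
for $\varphi'(0+)$ in Lemma~\ref{conc} now proves the claim.

Lemmas~\ref{maj} and \ref{max} hold with $|x|$ in place of $x$. The previous proof
therefore applies, with $A_n\,\dd f_{n+1}+B_n\,\dd g_{n+1}$ now of conditional mean
zero.
\end{proof}

\section{Sharpness}\label{sec4}

Since $\|f\|_p\le\|f^*\|_p$, it is enough to bound from below the constant $C$ in
\begin{equation}\label{weak}
\|g^*\|_p\le C\|f^*\|_p .
\end{equation}
The moves below are essentially those which \cite[Section~5]{O} inserts into an
abstract Bellman function. We simply iterate them. A pathwise bound then makes it
unnecessary to compute any norm exactly.

\medskip\noindent\emph{Submartingales.}
Fix $0<b<(\alpha+1)p$ and $0<\delta<1/b$, and put $r=1+(\alpha+1)\delta$. Consider
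the pair $(f,g)$, with its natural filtration, which evolves by the following rules.
To stop means to stay at the same point forever.
\begin{enumerate}
\item[(a)] It starts at $(\frac12,\frac12)$ and jumps to $(0,1)$ or $(1,0)$ with
equal probabilities. At $(1,0)$ it stops.
\item[(b)] From $(0,y)$ it moves to $(\delta y,(1+\alpha\delta)y)$.
\item[(c)] From there, with probability $b\delta$, it jumps to $(y/b,\,ry-y/b)$ and
stops. Otherwise it jumps to $(0,ry)$ and returns to (b), with $ry$ in place of $y$.
\end{enumerate}
The jumps in (a) and (c) have mean zero and satisfy $\dd g=-\dd f$, while in (b) we
have $\dd f>0$ and $\dd g=\alpha\,\dd f$. Thus $f$ is a non-negative submartingale
and $g$ is $\alpha$-strongly subordinate to $f$.

After (a), every new value of $|f|$ is at most $y/b$, where $y$ is an earlier value
of $g$. Hence, on every path,
\begin{equation}\label{path}
f_n^*\le\max\{1,\,g_n^*/b\}.
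\end{equation}
On the other hand, $g_{2n+1}=r^n$ with probability at least
$\frac12(1-b\delta)^n$. So $\E(g_{2n+1}^*)^p\ge\frac12\rho^n$, where
\[
\rho=(1-b\delta)r^p=1+\bigl((\alpha+1)p-b\bigr)\delta+O(\delta^2).
\]
Choose $\delta$ so small that $\rho>1$. Then the finite numbers $\|g_n^*\|_p$ tend
to infinity. Applying \eqref{weak} to the pair stopped at time $n$ and using
\eqref{path}, we get
\[
\|g_n^*\|_p\le C\bigl(1+\|g_n^*\|_p/b\bigr).
\]
Letting $n\to\infty$ gives $C\ge b$. As $b<(\alpha+1)p$ was arbitrary,
Theorem~\ref{main} is proved.

\medskip\noindent\emph{Martingales.}
Fix $0<b<p$. Use the same rules with $\alpha=1$, so that $r=1+2\delta$, but replace
(b) by a jump of mean zero:
\begin{enumerate}
\item[(b$'$)] From $(0,y)$ the pair jumps to $(\delta y,(1+\delta)y)$ with
probability $1/(1+b\delta)$. Otherwise it jumps to $(-y/b,\,y-y/b)$ and stops.
\end{enumerate}
Now $f$ is a martingale and $\dd g_n=(-1)^n\dd f_n$ for all $n\ge0$. The bound
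\eqref{path} still holds, and $\E(g_{2n+1}^*)^p\ge\frac12\rho^n$ with
\[
\rho=\frac{1-b\delta}{1+b\delta}\,(1+2\delta)^p=1+2(p-b)\delta+O(\delta^2).
\]
Again $\rho>1$ for small $\delta$, and the same argument gives $C\ge b$. Hence
$C\ge p$, which proves Theorem~\ref{mart}.

\begin{thebibliography}{10}

\bibitem{A}
Acciaio, B., Beiglb\"ock, M., Penkner, F., Schachermayer, W. and Temme, J. (2013).
A trajectorial interpretation of Doob's martingale inequalities.
\emph{Ann. Appl. Probab.} \textbf{23} 1494--1505.

\bibitem{Ba}
Ba\~nuelos, R. (2010). The foundational inequalities of D.\,L. Burkholder and some
of their ramifications. \emph{Illinois J. Math.} \textbf{54} 789--868.

\bibitem{B84}
Burkholder, D.L. (1984). Boundary value problems and sharp inequalities for
martingale transforms. \emph{Ann. Probab.} \textbf{12} 647--702.

\bibitem{B88}
Burkholder, D.L. (1988). Sharp inequalities for martingales and stochastic
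integrals. \emph{Ast\'erisque} \textbf{157--158} 75--94.

\bibitem{B91}
Burkholder, D.L. (1991). Explorations in martingale theory and its applications. In
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989}.
\emph{Lecture Notes in Math.} \textbf{1464} 1--66. Berlin: Springer.

\bibitem{B94}
Burkholder, D.L. (1994). Strong differential subordination and stochastic
integration. \emph{Ann. Probab.} \textbf{22} 995--1025.

\bibitem{B97}
Burkholder, D.L. (1997). Sharp norm comparison of martingale maximal functions and
stochastic integrals. In \emph{Proceedings of the Norbert Wiener Centenary Congress,
1994}. \emph{Proc. Sympos. Appl. Math.} \textbf{52} 343--358. Providence, RI: Amer.
Math. Soc.

\bibitem{C}
Choi, C. (1996). A submartingale inequality. \emph{Proc. Amer. Math. Soc.}
\textbf{124} 2549--2553.

\bibitem{O}
Os\k{e}kowski, A. (2011). Sharp maximal inequalities for the moments of martingales
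and non-negative submartingales. \emph{Bernoulli} \textbf{17} 1327--1343.
arXiv:1201.1089.

\bibitem{Obook}
Os\k{e}kowski, A. (2012). \emph{Sharp Martingale and Semimartingale Inequalities}.
\emph{Monografie Matematyczne} \textbf{72}. Basel: Birkh\"auser.

\end{thebibliography}

\end{document}
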